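\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\asta}{\langle A^* A \rangle}
\newcommand{\aast}{\langle A A^* \rangle}
\newcommand{\topone}{Z_t^{(l)}(A^{**})}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\At}{\widetilde{A}}

\begin{document}

\title[Multipliers on weakly sequentially complete algebras]
{Multipliers on weakly sequentially complete Banach algebras, locally
compact quantum groups, and a question of Lau and \"Ulger}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hu, Neufang and Ruan characterized a Banach algebra of type $(M)$ inside
its multiplier algebras by the action of multipliers on the dual space.
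We prove this characterization for all weakly sequentially complete
Banach algebras with a bounded approximate identity lying in a weakly
Lindel\"of determined subspace. It follows that it holds, in a stronger
form, for every co-amenable locally compact quantum group. We then show
that weak sequential completeness and a bounded approximate identity
alone do not suffice: there is a non-unital, commutative, semisimple,
weakly sequentially complete Banach algebra $A$ with a bounded
approximate identity such that $A^*=A^*A$. The example has the least
possible density, $\aleph_1$, and answers a question of Lau and \"Ulger
in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra with a bounded approximate identity (BAI).
If a left multiplier $\mu$ on $A$ is implemented by an element of $A$,
then
\begin{equation}\label{eq:main}
\mu^*(A^*)\subseteq \asta .
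\end{equation}
For $A=L_1(G)$, this says that convolution with the measure $\mu$ turns
bounded functions into uniformly continuous ones. The identity operator
on $c_0$ shows that \eqref{eq:main} does not force $\mu\in A$ in general.
It does so if $A$ is weakly sequentially complete (WSC) and has a
\emph{sequential} BAI, by an argument going back to Lau-\"Ulger
\cite{LU} and \"Ulger \cite{U}. The main theorem of Hu-Neufang-Ruan
\cite[Theorem 5]{HNR} extends this to their algebras of type $(M)$, which
are assembled from such algebras by means of module projections. Group
algebras and Fourier algebras of amenable groups are of type $(M)$, owing
to structure theorems of Kakutani-Kodaira type.

Two problems remain. The first is the case of a general co-amenable
locally compact quantum group $\G$, which is covered in \cite{HNR} only
when $L_1(\G)$ is separable or otherwise known to be of type $(M)$ (see
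\cite[Remark 15]{HNR}). The second is whether anything is needed beyond
weak sequential completeness and a BAI. It is closely related to question
6g) of Lau-\"Ulger \cite{LU}, to which \cite{HNR} gives partial positive
answers. We settle both problems.

\begin{itemize}
\item Condition \eqref{eq:main} characterizes $A$ inside $LM(A)$ whenever
$A$ is WSC and has a BAI contained in a weakly Lindel\"of determined
subspace, for instance in a weakly compactly generated one (Theorem
\ref{thm:mult}). No ideals or module projections are required.
\item This hypothesis holds for $L_1(\G)$ for \emph{every} co-amenable
$\G$. Moreover, a multiplier belongs to $L_1(\G)$ as soon as its adjoint
maps $L_\infty(\G)$ into $M(C_0(\G))$ (Theorem \ref{thm:qg}). In
particular, the type $(M)$ assumption can be removed from
\cite[Theorem 14]{HNR}.
\item Without an additional hypothesis the characterization is false.
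There is a non-unital commutative WSC Banach algebra with a BAI of
cardinality $\aleph_1$ on which every multiplier, including the identity,
satisfies \eqref{eq:main} (Theorem \ref{thm:ex}). Thus the sequential
theorem fails at the very next cardinal, and question 6g) has a negative
answer. No additional set-theoretic axioms are used.
\end{itemize}

Section 2 contains notation and the known results that we need. In
Section 3, we introduce Banach algebras of type $(W)$ and prove the
multiplier theorem for them. Section 4 treats locally compact quantum
groups. The counterexample is constructed in Section 5, which can be read
independently of Sections 3 and 4. References to \cite{HNR} follow the
numbering of its arXiv version.

\section{Preliminaries}

Let $A$ be a Banach algebra. For $f\in A^*$ and $a,b\in A$, we put
$\langle f\cdot a,b\rangle=\langle f,ab\rangle$ and
$\langle a\cdot f,b\rangle=\langle f,ba\rangle$. The closed linear spans
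of $A^*A$ and $AA^*$ are denoted by $\asta$ and $\aast$. If $A$ has a
BAI, they equal $A^*A$ and $AA^*$ by Cohen's factorization theorem.

We write $LM(A)$ and $RM(A)$ for the sets of bounded operators $\mu$ on
$A$ with $\mu(ab)=\mu(a)b$ and $\mu(ab)=a\mu(b)$, respectively. The
notation $\mu\in A$ means that $\mu$ is left (resp.\ right)
multiplication by an element of $A$.

The left and right Arens products on $A^{**}$ are denoted by $\cdot$ and
$\triangle$. The left topological centre $\topone$ consists of those $m$
for which $n\mapsto m\cdot n$ is weak$^*$-weak$^*$ continuous. Let
$\mathcal E$ be the set of mixed identities, that is, of those
$E\in A^{**}$ with $n\cdot E=E\triangle n=n$ for all $n\in A^{**}$.
Equivalently,
\begin{equation}\label{eq:mixed}
\langle E,f\cdot a\rangle=\langle f,a\rangle=\langle E,a\cdot f\rangle
\qquad(f\in A^*,\ a\in A).
\end{equation}
This set is non-empty if $A$ has a BAI. Put
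$$\Lambda_1(A)=\{m\in A^{**}: A\cdot m\subseteq A \text{ and }
E\cdot m=m\text{ for all }E\in\mathcal E\}.$$
In the equivalent form recorded in \cite[Section 5]{HNR}, question 6g) of
\cite{LU} asks whether $\Lambda_1(A)=A$ for every non-unital WSC Banach
algebra with a BAI.

\begin{theorem}[{\cite[Theorems 3 and 5]{HNR}}]\label{thm:hnr}
Let $A$ have a BAI and let $\mu\in LM(A)$ (resp.\ $\mu\in RM(A)$).
Consider the following statements.

(i) $\mu\in A$.

(ii) There is $m\in A^{**}$ such that $\mu^{**}(n)=m\cdot n$ (resp.\
$\mu^{**}(n)=n\triangle m$) for all $n\in A^{**}$.

(iii) $\mu^*(A^*)\subseteq\asta$ (resp.\ $\mu^*(A^*)\subseteq\aast$).

\noindent Then (i) $\Longrightarrow$ (ii) $\Longleftrightarrow$ (iii).
All three are equivalent if $A$ is WSC with a sequential BAI or, more
generally, of type $(M)$.
\end{theorem}

A Banach space $Y$ is \emph{weakly Lindel\"of determined} (WLD) if it has
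a linearly dense subset $S$ such that each $f\in Y^*$ vanishes at all but
countably many points of $S$. This is one of the standard equivalent
definitions (cf.\ \cite[Chapter 5]{HMVZ}). Separable spaces are WLD. So
are weakly compactly generated spaces, by the theorem of
Amir-Lindenstrauss \cite{AL}. We shall use the following well-known
instance.

\begin{lemma}\label{lem:wcg}
If a von Neumann algebra $M$ has a faithful normal positive functional
$\omega$, then $M_*$ is weakly compactly generated, and hence WLD.
\end{lemma}

\begin{proof}
Define $x\omega\in M_*$ by $\langle y,x\omega\rangle=\omega(yx)$. The map
$x\mapsto x\omega$ is weak$^*$-weak continuous, so it sends the unit ball
of $M$ to a weakly compact set. If $y\in M$ annihilates its range, then
$\omega(yy^*)=0$ and so $y=0$. Thus the range is dense.
\end{proof}

Let $\G=(L_\infty(\G),\Gamma,\varphi,\psi)$ be a locally compact quantum
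group \cite{KV1,KV2}. The predual $A=L_1(\G)$ is a Banach algebra under
$\omega\star\omega'=(\omega\otimes\omega')\Gamma$. Like the predual of
any von Neumann algebra, it is WSC \cite[Corollary III.5.2]{T}. We put
$LUC(\G)=\asta$ and $RUC(\G)=\aast$. Let $C_0(\G)\subseteq L_\infty(\G)$
be the reduced $C^*$-algebra of $\G$, and let
$M(C_0(\G))\subseteq L_\infty(\G)$ be its multiplier algebra. One calls
$\G$ \emph{co-amenable} if $L_1(\G)$ has a BAI. We need the following
facts.

\smallskip
(Q1) The left Haar weight $\varphi$ is normal and faithful, and
$\{a\in C_0(\G)^+:\varphi(a)<\infty\}$ is norm dense in $C_0(\G)^+$
\cite{KV1,KV2}.

(Q2) The elements $x\cdot\omega=(\omega\otimes\iota)\Gamma(x)$, with
$x\in C_0(\G)$ and $\omega\in L_1(\G)$, span a dense subspace of
$C_0(\G)$. Furthermore, both $LUC(\G)$ and $RUC(\G)$ contain $C_0(\G)$
and are contained in $M(C_0(\G))$ (Runde \cite[Section 2]{R}).

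(Q3) If $\G$ is co-amenable, then $C_0(\G)$ has a character $\varepsilon$
with $(\iota\otimes\varepsilon)\Gamma=\iota$ (B\'edos-Tuset
\cite[Section 3]{BT}), and $L_1(\G)$ has a BAI consisting of normal
states \cite[Theorem 2]{HNR}.

\section{Multipliers on Banach algebras of type $(W)$}

We begin with a result on operators which need not be module maps. Its
proof is a separable reduction of the kind used to construct projections
in WLD spaces (cf.\ \cite{AL,HMVZ}). We shall close a countable set of
functionals under the action of a suitable sequence taken from the
approximate identity. This takes the place of the module projections in
\cite{HNR}.

\begin{theorem}\label{thm:op}
Let $A$ be a Banach algebra with a bounded right approximate identity
$(e_\alpha)$ contained in a closed WLD subspace $Y$ of $A$. Let $Z$ be a
WSC Banach space, and let $T:A\to Z$ be a bounded operator with
$T^*(Z^*)\subseteq\asta$. Then $(Te_\alpha)$ converges weakly in $Z$.
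\end{theorem}

\begin{proof}
For every $g\in\asta$,
\begin{equation}\label{eq:ess}
\lim_\alpha\langle g,e_\alpha\rangle\text{ exists}\quad\text{and}\quad
\|g\cdot e_\alpha-g\|\to0 .
\end{equation}
Indeed, this is clear for $g=f\cdot a$, and $(e_\alpha)$ is bounded.
Hence $(Te_\alpha)$ has a weak$^*$ limit $m\in Z^{**}$. We must show that
$m\in Z$. Let $S\subseteq Y$ be as in the definition of a WLD space.

We construct a sequence $(v_n)$ of terms of the net $(e_\alpha)$,
countable sets $C\subseteq S$ and $\Phi\subseteq A^*$, and a countable
subset $\Psi$ of the unit ball of $Z^*$, with the following properties.
Here $Z_0$ is the $\mathbb Q(i)$-linear span of $\{Tv_n:n\geq1\}$.

\smallskip
(a) $sv_n\to s$ for $s\in C$, and
$\langle f,Tv_n\rangle\to\langle m,f\rangle$ for $f\in\Psi$.

(b) $T^*(\Psi)\subseteq\Phi$, and $v_n\cdot\Phi\subseteq\Phi$ for all $n$.

(c) Every member of $\Phi$ vanishes on $S\setminus C$.

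(d) $\|z\|=\sup_{f\in\Psi}|\langle f,z\rangle|$ and
$\|m-z\|=\sup_{f\in\Psi}|\langle m-z,f\rangle|$ for $z\in Z_0$.

\smallskip
Start with $C_0=\Phi_0=\Psi_0=\emptyset$. Suppose that the countable sets
$C_j,\Phi_j,\Psi_j$ have been defined and enumerated for $j<n$. Choose
$v_n$ so that $\|sv_n-s\|<1/n$ and $|\langle Tv_n-m,f\rangle|<1/n$
whenever $s$ and $f$ are among the first $n$ members of some $C_j$ and
some $\Psi_j$, respectively, with $j<n$. Enlarge $\Psi_{n-1}$ to a
countable set $\Psi_n$ which satisfies (d) for all $\mathbb Q(i)$-linear
combinations of $Tv_1,\dots,Tv_n$. Put
$$\Phi_n=\Phi_{n-1}\cup T^*(\Psi_n)\cup\bigcup_{j\le n}v_j\cdot\Phi_{n-1}.$$
Let $C_n$ be the set of points of $S$ at which some member of $\Phi_n$ is
non-zero. It is countable by the choice of $S$. The unions of these three
increasing sequences of sets satisfy (a)--(d).

\smallskip
{\it Claim 1}: If $g\in\asta$ lies in the weak$^*$-closed linear span of
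$\Phi$, then $(\langle g,v_n\rangle)$ converges.

Let $s\in S\setminus C$. By (b) and (c),
$\langle h,sv_n\rangle=\langle v_n\cdot h,s\rangle=0$ for all $h\in\Phi$.
Therefore $\langle g,sv_n\rangle=0$ for all $n$. If $s\in C$, then
$\langle g,sv_n\rangle\to\langle g,s\rangle$ by (a). Since $(v_n)$ is
bounded and $S$ is linearly dense in $Y$, the sequence
$(\langle g,yv_n\rangle)$ converges for every $y\in Y$. Taking
$y=e_\alpha$, we see that $(\langle g\cdot e_\alpha,v_n\rangle)_n$
converges for every $\alpha$. The claim now follows from \eqref{eq:ess}.

\smallskip
{\it Claim 2}: $(Tv_n)$ is weakly Cauchy.

Let $Z_1$ be the norm closure of $Z_0$, and let $W$ be the
weak$^*$-closed absolutely convex hull of $\Psi$. The restrictions to
$Z_1$ of the members of $W$ form a weak$^*$-compact absolutely convex
subset of the unit ball of $Z_1^*$. By (d) and the bipolar theorem, this
subset is the whole ball. So, given $f\in Z^*$ with $\|f\|\le1$, there is
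$f'\in W$ which agrees with $f$ on $Z_1$. By (b) and the hypothesis on
$T$, Claim 1 applies to $g=T^*f'$. Hence
$\langle f,Tv_n\rangle=\langle g,v_n\rangle$ converges.

\smallskip
Since $Z$ is WSC, $(Tv_n)$ converges weakly to some $z_1\in Z_1$. By (a),
$m$ and $z_1$ agree on $\Psi$. Thus (d) gives $\|m-z\|\le\|z_1-z\|$ for
all $z\in Z_0$. Letting $z\to z_1$, we obtain $m=z_1\in Z$.
\end{proof}

\begin{definition}
A Banach algebra is \emph{of type $(W)$} if it is WSC and has a BAI
contained in a closed WLD subspace.
\end{definition}

\begin{theorem}\label{thm:mult}
Let $A$ be a Banach algebra of type $(W)$. Then statements (i)--(iii) of
Theorem \ref{thm:hnr} are equivalent for every left or right multiplier
on $A$.
\end{theorem}

\begin{proof}
Passing to the opposite algebra if necessary, we may assume that
$\mu\in LM(A)$. Only (iii) $\Longrightarrow$ (i) needs proof. Let
$(e_\alpha)$ be a BAI in a WLD subspace. By Theorem \ref{thm:op} with
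$Z=A$ and $T=\mu$, the net $(\mu(e_\alpha))$ converges weakly to some
$b\in A$. For $x\in A$, the net $\mu(e_\alpha x)=\mu(e_\alpha)x$
converges to $\mu(x)$ in norm and to $bx$ weakly. So $\mu(x)=bx$.
\end{proof}

For WSC algebras with a sequential BAI, the next result is due to
Lau-\"Ulger \cite{LU}. For algebras of type $(M)$, part (i) is contained
in \cite[Theorem 34]{HNR}. Results under the different assumption that
$A$ is a one-sided ideal in $A^{**}$ can be found in Baker-Lau-Pym
\cite{BLP}.

\begin{corollary}\label{cor:centre}
Let $A$ be a Banach algebra of type $(W)$.

(i) If $m\in\topone$ and $m\cdot A\subseteq A$, then $m\in A$. Hence
$\topone=A$ precisely when $\topone\cdot A\subseteq A$.

(ii) If $A^*=A^*A$, then $A$ is unital.
\end{corollary}

\begin{proof}
(i) Define $\mu\in LM(A)$ by $\mu(x)=m\cdot x$. By weak$^*$ continuity,
$\mu^{**}(n)=m\cdot n$ for all $n\in A^{**}$. Theorem \ref{thm:mult}
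shows that $\mu$ is left multiplication by some $b\in A$. For
$E\in\mathcal E$, we get $m=m\cdot E=\mu^{**}(E)=b\cdot E=b$.

(ii) Theorem \ref{thm:mult}, applied to the identity operator, gives a
left identity $b$. If $(e_\alpha)$ is a BAI, then
$e_\alpha=be_\alpha\to b$, so $b$ is an identity.
\end{proof}

\begin{remark}
(a) A WSC algebra with a sequential BAI is of type $(W)$. So is the
Beurling algebra $L_1(G,\omega)$ for any continuous weight $\omega$ on a
locally compact group $G$. Indeed, it has a BAI supported in a fixed
compact neighbourhood $V$ of the identity, and $L_1(V)$ is WLD by Lemma
\ref{lem:wcg}. Together with Proposition \ref{prop:qg} below, this covers
all the concrete examples of type $(M)$ in \cite{HNR}.

(b) We do not claim that type $(M)$ implies type $(W)$. The two notions
can be combined, however. The proofs of \cite[Theorems 4 and 5]{HNR} use
weak sequential completeness and sequential approximate identities only
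to obtain (iii) $\Longrightarrow$ (i) on each ideal $A_i$ of the given
family. So these theorems remain true if the $A_i$ are also allowed to be
arbitrary algebras of type $(W)$.
\end{remark}

\section{Multipliers and representations of $L_1(\G)$}

Throughout this section, $\G$ is a co-amenable locally compact quantum
group, and $(e_\alpha)$ is a BAI of $L_1(\G)$ consisting of normal
states.

\begin{proposition}\label{prop:qg}
There is $a\in C_0(\G)^+$ such that the operator $U$ on $L_1(\G)$ given by
$\langle x,U\omega\rangle=\langle axa,\omega\rangle$ takes values in a
closed WLD subspace and satisfies $\|Ue_\alpha-e_\alpha\|\to0$. In
particular, $L_1(\G)$ is of type $(W)$.
\end{proposition}

\begin{proof}
For $x\in C_0(\G)$ and $\omega\in L_1(\G)$, we have
$$\langle x\cdot\omega,e_\alpha\rangle
=\langle x,\omega\star e_\alpha\rangle
\longrightarrow\langle x,\omega\rangle=\varepsilon(x\cdot\omega).$$
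By (Q2), $e_\alpha\to\varepsilon$ pointwise on $C_0(\G)$. By (Q1), we can
choose $a\in C_0(\G)^+$ with $\varphi(a)<\infty$ and $\varepsilon(a)=1$.
As $\varepsilon$ is a character,
$$e_\alpha((1-a)^2)=1-2e_\alpha(a)+e_\alpha(a^2)\longrightarrow0 .$$
The identity $x-axa=(1-a)x+ax(1-a)$ and the Cauchy-Schwarz inequality
now give
$$\|Ue_\alpha-e_\alpha\|\le(1+\|a\|)\,e_\alpha((1-a)^2)^{1/2}
\longrightarrow0 .$$

Let $p\in L_\infty(\G)$ be the support projection of $a$, and put
$M=pL_\infty(\G)p$. The positive functional
$x\mapsto\varphi(a^{1/2}xa^{1/2})$ on $M$ is bounded and normal. It is
also faithful. For if it vanishes at $x\in M^+$, then $x^{1/2}a^{1/2}=0$,
and hence $x^{1/2}=x^{1/2}p=0$. By Lemma \ref{lem:wcg}, the space
$$Y=\{\omega\in L_1(\G):\omega(x)=\omega(pxp)\text{ for all }x\}\cong M_*$$
is WLD. The range of $U$ lies in $Y$, so $(Ue_\alpha)$ is a BAI contained
in $Y$.
\end{proof}

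Since Theorem \ref{thm:op} is not restricted to module maps, we obtain
more than Theorem \ref{thm:mult} gives for $L_1(\G)$.

\begin{theorem}\label{thm:qg}
Let $\G$ be any co-amenable locally compact quantum group, and let $\mu$
be a left (resp.\ right) multiplier on $L_1(\G)$. The following
statements are equivalent.

(i) $\mu\in L_1(\G)$.

(ii) $\mu^*(L_\infty(\G))\subseteq LUC(\G)$ (resp.\
$\mu^*(L_\infty(\G))\subseteq RUC(\G)$).

(iii) $\mu^{**}(E_1)=\mu^{**}(E_2)$ for all $E_1,E_2\in\mathcal E$.

(iv) $\mu^*(L_\infty(\G))\subseteq M(C_0(\G))$.
\end{theorem}

\begin{proof}
We treat left multipliers. For right multipliers, apply the same argument
to the opposite algebra.

(i) $\Longrightarrow$ (ii) is clear, and (ii) $\Longrightarrow$ (iii)
follows from \eqref{eq:mixed}.

(iii) $\Longrightarrow$ (iv). Fix $E\in\mathcal E$, and let
$r\in L_\infty(\G)^*$ vanish on $M(C_0(\G))$. By (Q2) and
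\eqref{eq:mixed}, $E+r\in\mathcal E$. Hence $\mu^{**}(r)=0$, that is, $r$
vanishes on the range of $\mu^*$. The Hahn-Banach theorem gives (iv).

(iv) $\Longrightarrow$ (i). Take $a$ and $U$ from Proposition
\ref{prop:qg}, and put $T=\mu U$. For $x\in L_\infty(\G)$,
$$T^*(x)=a\,\mu^*(x)\,a\in C_0(\G)\subseteq LUC(\G).$$
Apply Theorem \ref{thm:op} to $T$ and the BAI $(Ue_\alpha)$. It shows
that $(\mu(U^2e_\alpha))$ converges weakly to some $b\in L_1(\G)$. Since
$\|U^2e_\alpha-e_\alpha\|\to0$, the net $(\mu(e_\alpha))$ also converges
weakly to $b$. As in the proof of Theorem \ref{thm:mult},
$\mu(\omega)=b\star\omega$ for all $\omega\in L_1(\G)$.
\end{proof}

For a subspace $F$ of $L_\infty(\G)$, let
$CB^{\sigma,(L_\infty(\G),F)}_{L_\infty(\widehat\G)}(B(L_2(\G)))$ be the
space of normal completely bounded $L_\infty(\widehat\G)$-bimodule maps
on $B(L_2(\G))$ which send $L_\infty(\G)$ into $F$. Junge-Neufang-Ruan
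\cite{JNR} constructed a completely isometric isomorphism $\pi$ from the
algebra of completely bounded right multipliers on $L_1(\G)$ onto this
space with $F=L_\infty(\G)$. The restriction of $\pi(\mu)$ to
$L_\infty(\G)$ is $\mu^*$. Theorem \ref{thm:qg} therefore has the
following immediate consequence.

\begin{corollary}\label{cor:rep}
For every co-amenable locally compact quantum group $\G$,
\begin{align*}
\pi(L_1(\G))
&=CB^{\sigma,(L_\infty(\G),RUC(\G))}_{L_\infty(\widehat\G)}(B(L_2(\G)))\\
&=CB^{\sigma,(L_\infty(\G),M(C_0(\G)))}_{L_\infty(\widehat\G)}(B(L_2(\G))).
\end{align*}
\end{corollary}

The first equality is \cite[Theorem 14]{HNR} without the type $(M)$
assumption. For group algebras, the second description is due to
Neufang-Ruan-Spronk \cite[Theorem 3.6]{NRS}. For Fourier algebras of
amenable groups, it is the description in terms of the multiplier algebra
of $C^*_\lambda(G)$ that was proposed after \cite[Corollary 13]{HNR}.

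The next corollary extends the results for group algebras and Fourier
algebras in \cite[Corollaries 24 and 28]{HNR}, the first of which is due
to Miao.

\begin{corollary}\label{cor:lambda}
For every co-amenable locally compact quantum group $\G$, we have
$\Lambda_1(L_1(\G))=L_1(\G)$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:mixed}. Conversely, let
$m\in\Lambda_1(L_1(\G))$. Then $\mu(\omega)=\omega\cdot m$ defines a
right multiplier, and $\mu^{**}(E)=E\cdot m=m$ for all $E\in\mathcal E$.
By Theorem \ref{thm:qg}, $\mu$ is right multiplication by some
$b\in L_1(\G)$. Hence $m=\mu^{**}(E)=E\cdot b=b$.
\end{proof}

\section{A counterexample to the question of Lau and \"Ulger}

We now show that the WLD hypothesis cannot simply be dropped from Theorem
\ref{thm:mult} and Corollary \ref{cor:centre}.

\begin{theorem}\label{thm:ex}
For every $\delta>0$, there is a commutative semisimple Banach algebra
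$A$ of density $\aleph_1$ with the following properties.

(I) $A$ is non-unital, and has a BAI consisting of $\aleph_1$ idempotents
of norm at most $1+\delta$.

(II) $A$ is WSC.

(III) $A^*=A^*A=AA^*$.
\end{theorem}

The algebra will consist of functions on a Cantor cube, with a norm built
from iterated variations. For (II), we need enough variations to detect
every sequence which is not weakly convergent. For (III), we need so few
that each functional can be simplified by multiplying with a single
coordinate function. A bound on the number of coordinates in each
difference reconciles the two requirements.

The recursive use of sums over successive blocks comes from Tsirelson-type
norms (cf.\ Figiel-Johnson \cite{FJ}). Summing seminorms which obey a
Leibniz rule, with factorial weights, is the device of Dales-Davie
\cite{DD}. A related Banach space phenomenon is Talagrand's Schur space
whose bidual contains a non-trivial element of the second Baire class
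\cite{Ta}. No result from these papers is used below.

\subsection*{The construction}
Let $J$ be a set of cardinality $\aleph_1$ containing
$\N=\{1,2,\dots\}$, and put
$$H_v=J\setminus\{v,v+1,\dots\}\qquad(v\in\N).$$
These sets increase to $J$, and $v\notin H_v$. Let $\Omega=\{0,1\}^J$ be
the compact space of all subsets of $J$. Let $\mathcal F$ be the set of
finite subsets of $J$, directed by inclusion. For $c\in\mathcal F$,
define $u_c\in C(\Omega)$ by
$$u_c(B)=1\text{ if }c\subseteq B,\qquad u_c(B)=0\text{ otherwise}.$$
Then $u_\emptyset=1$ and $u_cu_d=u_{c\cup d}$, so the linear span $P$ of
these functions is an algebra. We say that $x\in P$ \emph{depends on}
$d\in\mathcal F$ if $x$ lies in the span of $\{u_c:c\subseteq d\}$. Every
$x\in P$ depends on some $d$.

For $D\subseteq J$, define $Q_D:P\to P$ by $(Q_Dx)(B)=x(B\cap D)$. These
maps are unital homomorphisms, and $Q_DQ_{D'}=Q_{D\cap D'}$. We have
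$Q_Du_c=u_c$ if $c\subseteq D$, and $Q_Du_c=0$ otherwise. In particular,
$Q_D$ has finite rank when $D$ is finite.

We use two kinds of sequences of difference operators.

\smallskip
A \emph{chain system of height $w\in\N$} is a sequence
$\Delta_n=Q_{D_n}-Q_{D_{n-1}}$ $(n\geq1)$, where
$D_0\subseteq D_1\subseteq\dots\subseteq H_w$.

\smallskip
Let $\Theta$ be the set of all pairs $\theta=(V,(D_v)_{v\in\N})$, with
$V\subseteq\N$ and $D_v\subseteq J$, such that
\begin{equation}\label{eq:adm}
D_v\subseteq H_w\ \text{ and }\ |D_v|\le w\quad
\text{whenever $v<w$ are consecutive elements of $V$.}
\end{equation}
There is no restriction on $D_v$ if $v$ is the largest element of $V$.
The \emph{block system} of $\theta$ is the sequence
$$\Delta^\theta_v=Q_{D_v}-Q_{D_v\cap H_v}\quad(v\in V),\qquad
\Delta^\theta_v=0\quad(v\in\N\setminus V).$$
For fixed $v<w$, being consecutive in $V$ is a clopen condition on $V$,
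and $\{D\subseteq H_w:|D|\le w\}$ is closed in $\Omega$. Hence $\Theta$
is a compact subset of $\{0,1\}^\N\times\Omega^\N$.

\smallskip
Both kinds of system have the following property:
\begin{equation}\label{eq:disj}
\text{each $u_c$ is fixed by at most one term and annihilated by all the
others.}
\end{equation}
For chain systems this is clear. In a block system,
$\Delta_v^\theta u_c=u_c$ if $v\in V$, $c\subseteq D_v$ and
$c\not\subseteq H_v$, and $\Delta_v^\theta u_c=0$ otherwise. If $v<v'$
belong to $V$ and $c\subseteq D_v$, then $c\subseteq H_{v'}$ by
\eqref{eq:adm}. So the first case occurs at most once.

Define seminorms $p_k$ on $P$ recursively. Let $p_0$ be the supremum
norm, and put
\begin{align*}
q_k(x)&=\sup_{\theta\in\Theta}\sum_{v}p_k(\Delta_v^\theta x),\\
s_{k,w}(x)&=\sup\Big\{\sum_np_k(\Delta_nx):(\Delta_n)
\text{ is a chain system of height }w\Big\},\\
p_{k+1}(x)&=\max\Big\{q_k(x),\ \sup_{w}2^{-w}s_{k,w}(x)\Big\}.
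\end{align*}

\begin{lemma}\label{lem:semi}
The following hold for all $k\geq0$ and $x,y\in P$.

(i) Each of $p_k$, $q_k$ and $s_{k,w}$ is at most $1$ at every $u_c$. In
particular, these seminorms are finite, and $\sup_ws_{k,w}(x)<\infty$.
Also, $p_{k+1}(1)=0$.

(ii) $p_k(Q_Dx)\le p_k(x)$ for all $D\subseteq J$.

(iii) $p_k(xy)\le\sum_{j=0}^k\binom kj\,p_j(x)\,p_{k-j}(y)$.

(iv) $p_k$ is lower semicontinuous with respect to $p_0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Part (i) follows from \eqref{eq:disj} and the
fact that every term of a system annihilates $1$. Part (ii) holds because
$Q_D$ commutes with every term of a system. Part (iv) holds because these
terms are $p_0$-continuous, and sums and suprema of non-negative lower
semicontinuous functions are lower semicontinuous.

Part (iii) is clear for $k=0$. Every term of a system has the form
$\Delta=Q_D-Q_{D'}$, and
$$\Delta(xy)=(\Delta x)(Q_Dy)+(Q_{D'}x)(\Delta y).$$
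By (ii) and the induction hypothesis,
$$p_k(\Delta(xy))\le\sum_{j=0}^k\binom kj
\big[p_j(\Delta x)\,p_{k-j}(y)+p_j(x)\,p_{k-j}(\Delta y)\big].$$
Sum over the terms of the system, multiply by $2^{-w}$ in the case of a
chain system of height $w$, and take the supremum. This gives
$$p_{k+1}(xy)\le\sum_{j=0}^k\binom kj
\big[p_{j+1}(x)\,p_{k-j}(y)+p_j(x)\,p_{k+1-j}(y)\big].$$
By Pascal's rule, this is (iii) for $k+1$.
\end{proof}

Fix $0<t\le\min\{1,\delta/6\}$, and put $\beta_k=(k+1)t^k/k!$. For
$x\in P$, define
$$N(x)=\Big(\sum_{k\geq1}\beta_k^2\,p_k(x)^2\Big)^{1/2},\qquad
\|x\|=p_0(x)+2N(x).$$
Since $\sum_{k\geq1}((k+1)/k!)^2<9$, we have $N(u_c)\le3t$. So
$\|\cdot\|$ is a norm on $P$. Let $\At$ be the completion of $P$ in this
norm, and let $A$ be the closure in $\At$ of the ideal
$$P_0=\{x\in P:x(J)=0\}.$$
The seminorms $p_k$ and the operators $Q_D$ extend continuously to $\At$.

Let $X_k$ be the Banach space obtained from $(P,\beta_kp_k)$ by
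separation and completion. The diagonal map identifies $\At$
isomorphically with a closed subspace of
\begin{equation}\label{eq:sum}
X=\Big(\bigoplus_{k\geq0}X_k\Big)_{\ell_2}.
\end{equation}
The functionals with finitely many non-zero coordinates are norm dense in
$X^*$. We shall use this in the proofs of both (II) and (III).

\begin{proposition}\label{prop:alg}
$A$ is a non-unital commutative semisimple Banach algebra of density at
most $\aleph_1$. The idempotents $e_c=1-u_c$ $(c\in\mathcal F)$ form a
BAI of $A$ bounded by $1+\delta$.
\end{proposition}

\begin{proof}
Let $x,y\in P$. For $k\geq1$, put $\xi_k=t^kp_k(x)/k!$ and
$\eta_k=t^kp_k(y)/k!$. By Lemma \ref{lem:semi}(iii),
$$\frac{t^k}{k!}\,p_k(xy)\le p_0(x)\eta_k+\xi_kp_0(y)
+\sum_{j=1}^{k-1}\xi_j\eta_{k-j}.$$
The Cauchy-Schwarz inequality gives $\sum_k\xi_k\le N(x)$ and
$\sum_k\eta_k\le N(y)$. Using $k+1\le(j+1)+(k-j+1)$ and Young's
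inequality $\ell_2*\ell_1\subseteq\ell_2$, we get
$$N(xy)\le p_0(x)N(y)+N(x)p_0(y)+2N(x)N(y).$$
Hence $\|xy\|\le\|x\|\,\|y\|$, and $\At$ and $A$ are commutative Banach
algebras. The bound on the density is clear.

Suppose that $(x_n)\subseteq P$ is $\|\cdot\|$-Cauchy and tends to $0$
uniformly. By Lemma \ref{lem:semi}(iv),
$\|x_n\|\le\liminf_l\|x_n-x_l\|$, which tends to $0$ as $n\to\infty$.
So the natural homomorphism $\At\to C(\Omega)$ is injective, and $A$ is
semisimple.

We have $e_c\in P_0$ and $\|e_c\|\le1+6t\le1+\delta$. If $x\in P_0$
depends on $d$ and $c\supseteq d$, then $u_cx=x(J)u_c=0$, so $e_cx=x$.
Thus $(e_c)$ is a BAI.

Finally, suppose that $e$ is an identity of $A$. Since
$e_{\{v\}}(H_v)=1$, we have $e(H_v)=1$ for all $v\in\N$. But $e$ is
continuous on $\Omega$, $H_v\to J$, and $e(J)=0$. This is a
contradiction.
\end{proof}

\subsection*{Weak sequential completeness}

\begin{proposition}\label{prop:wsc}
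If $x_n\to0$ weakly in $\At$, then $p_k(x_n)\to0$ for every $k$.
Consequently, $\At$ and $A$ are WSC.
\end{proposition}

\begin{proof}
We may assume that $x_n\in P$ for all $n$. Fix $k$.

\smallskip
{\it Claim 1}: Let $(y_j)$ be a subsequence of $(x_n)$, and let
$(\Delta_j)$ be a subsequence of a system of either kind. Then
$p_k(\Delta_jy_j)\to0$.

There is a constant $C$ such that
$\sum_jp_k(\Delta_jx)\le C\|x\|$ for all $x\in P$, by the definition of
$p_{k+1}$. Choose linear functionals $g_j$ on $P$ with $|g_j|\le p_k$ and
$g_j(\Delta_jy_j)=p_k(\Delta_jy_j)$. Then $x\mapsto(g_j(\Delta_jx))_j$
extends to a bounded operator from $\At$ to $\ell_1$. By the Schur
property of $\ell_1$, it maps $(y_j)$ to a norm null sequence. The $j$-th
coordinate of the image of $y_j$ is $p_k(\Delta_jy_j)$, which proves the
claim.

\smallskip
{\it Claim 2}: $p_k(Q_{H_w}x_n)\to0$ for every $w\in\N$.

Otherwise, after passing to a subsequence, $p_k(Q_{H_w}x_n)\geq2\eta>0$
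for all $n$. We choose a further subsequence $(y_j)$ and finite sets
$\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq H_w$ recursively.
Given $D_{j-1}$, the operator $Q_{D_{j-1}}$ is bounded and of finite
rank, so we can choose $y_j$ with $p_k(Q_{D_{j-1}}y_j)<\eta$. Let $y_j$
depend on $d$, and put $D_j=D_{j-1}\cup(d\cap H_w)$. Then
$Q_{D_j}y_j=Q_{H_w}y_j$, and therefore
$$p_k\big((Q_{D_j}-Q_{D_{j-1}})y_j\big)>\eta\qquad(j\geq1).$$
This contradicts Claim 1 for a chain system of height $w$.

\smallskip
Now suppose, after passing to a subsequence, that $p_k(x_n)\geq2\eta>0$
for all $n$. Put $v_1=1$. Given $v_j$, use Claim 2 to choose the next
term $y_j$ of a subsequence so that $p_k(Q_{H_{v_j}}y_j)<\eta$. Let
$D_{v_j}$ be a finite set on which $y_j$ depends. Choose $v_{j+1}>v_j$ so
large that $D_{v_j}\subseteq H_{v_{j+1}}$ and $|D_{v_j}|\le v_{j+1}$.
With $V=\{v_1,v_2,\dots\}$ and $D_v=\emptyset$ for $v\notin V$, we obtain
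an element $\theta\in\Theta$ such that
$$p_k(\Delta^\theta_{v_j}y_j)=p_k(y_j-Q_{H_{v_j}}y_j)>\eta
\qquad(j\geq1).$$
This again contradicts Claim 1, and the first assertion is proved.

Let $(x_n)$ be weakly Cauchy in $\At$. The difference of any two of its
subsequences is weakly null, so $(x_n)$ is $p_k$-Cauchy for every $k$.
Thus $(x_n)$ is bounded in the space $X$ of \eqref{eq:sum} and converges
in norm in each coordinate. The coordinatewise limit belongs to $X$, and
$(x_n)$ converges to it weakly, because the finitely supported
functionals are dense in $X^*$. Since closed subspaces are weakly closed,
$\At$ and $A$ are WSC.
\end{proof}

\subsection*{Factorization of the dual}

\begin{proposition}\label{prop:fac}
For every $f\in A^*$, we have $\lim_c\|f-f\cdot e_c\|=0$.
\end{proposition}

\begin{proof}
For $f\in\At^*$ and $c\in\mathcal F$, put
$$\rho_c(f)=\sup\{|f(z)|:z\in P_0,\ z=u_cz,\ \|z\|\le1\}.$$
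This quantity decreases as $c$ increases. The set
$$\mathcal N=\{f\in\At^*:\lim_c\rho_c(f)=0\}$$
is a norm closed linear subspace of $\At^*$. Note that
\begin{equation}\label{eq:kill}
z=u_cz\ \text{ and }\ c\not\subseteq D\quad\Longrightarrow\quad Q_Dz=0 .
\end{equation}
We prove by induction on $k$ that $\mathcal N$ contains every linear
functional $f$ on $P$ with $|f|\le p_k$.

For $k=0$, the functional $f$ is given by a Radon measure $\nu$ on
$\Omega$. The sets $\Omega_c=\{B:B\supseteq c\}$ form a neighbourhood
base at the point $J$. The functions $z$ in the definition of $\rho_c$
vanish at $J$ and outside $\Omega_c$. By regularity,
$\rho_c(f)\le|\nu|(\Omega_c\setminus\{J\})\to0$.

Assume the assertion for $k$, and let $|f|\le p_{k+1}$. By the
Hahn-Banach theorem, $f=f'+f''$, where
$$|f'|\le\sup_w2^{-w}s_{k,w}\qquad\text{and}\qquad|f''|\le q_k .$$

\smallskip
{\it Claim 1}: $f'\in\mathcal N$.

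By Lemma \ref{lem:semi}(i), $2^{-w}s_{k,w}(x)\to0$ as $w\to\infty$ for
each $x\in P$. The dual of a $c_0$-sum is the $\ell_1$-sum of the duals.
So, by the Hahn-Banach theorem, $f'=\sum_w\lambda_wf_w$ with
$\lambda_w\geq0$, $\sum_w\lambda_w\le1$ and
$|f_w|\le2^{-w}s_{k,w}\le p_{k+1}$. This series converges in the norm of
$\At^*$. If $w\in c$, then $c\not\subseteq H_w$, and \eqref{eq:kill}
shows that $s_{k,w}(z)=0$ whenever $z=u_cz$. Hence $\rho_c(f_w)=0$. Thus
every $f_w$ lies in $\mathcal N$, and so does $f'$.

\smallskip
{\it Claim 2}: $f''\in\mathcal N$.

Let $K$ be the set of linear functionals $g$ on $P$ with $|g|\le p_k$.
It is compact in the topology of pointwise convergence. On the compact
space $L=\Theta\times K^\N$, define
$$\widehat x(\theta,(g_v))=\sum_vg_v(\Delta_v^\theta x)\qquad(x\in P).$$
Suppose that $x$ depends on $d$. Then $\Delta_v^\theta x=0$ for all
$\theta$ once $d\subseteq H_v$. For each $v$, the element
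$\Delta_v^\theta x$ is determined by $D_v\cap d$ and by whether $v\in V$,
so it is a locally constant function of $\theta$. Hence
$\widehat x\in C(L)$. Clearly $\|\widehat x\|_\infty=q_k(x)$. By the
Hahn-Banach and Riesz theorems, there is a Radon measure $\nu$ on $L$
with $\|\nu\|\le1$ and
$$f''(x)=\int_L\widehat x\,d\nu\qquad(x\in P).$$

For $j\in J$ and $v<w$ in $\N$, let $G(j,v,w)$ be the clopen set of those
points of $L$ for which $v,w$ are consecutive in $V$ and $j\in D_v$. Fix
$v<w$. By \eqref{eq:adm}, no point belongs to more than $w$ of the sets
$G(j,v,w)$, $j\in J$. Therefore
$$\sum_{j\in J}|\nu|(G(j,v,w))\le w .$$
There are only countably many pairs $v<w$, whereas $J$ is uncountable. So
there is $j_0\in J$ such that $G=\bigcup_{v<w}G(j_0,v,w)$ is
$|\nu|$-null.

Let $L_v$ be the set of points of $L$ for which $v$ is the largest
element of $V$. These sets are closed and pairwise disjoint. Define
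$$h(x)=\sum_v\int_{L_v}g_v(\Delta_v^\theta x)\,d\nu\qquad(x\in P).$$
By Lemma \ref{lem:semi}(ii), $|h|\le2p_k$. So $h\in\mathcal N$ by the
induction hypothesis.

Let $j_0\in c$ and $z=u_cz$. At a point of $L\setminus G$, we have
$j_0\notin D_v$ for every $v\in V$ which has a successor in $V$. For
these $v$, \eqref{eq:kill} gives $\Delta_v^\theta z=0$. So only the
largest element of $V$, if there is one, contributes to $\widehat z$ at
this point. It follows that $f''(z)=h(z)$. Hence $\rho_c(f'')=\rho_c(h)$
for all $c$ containing $j_0$, and $f''\in\mathcal N$.

\smallskip
This completes the induction. By \eqref{eq:sum} and the Hahn-Banach
theorem, the functionals dominated by one of the $p_k$ span a norm dense
subspace of $\At^*$. Therefore $\mathcal N=\At^*$.

Finally, let $f\in A^*$, and extend it to $\At$. If $x\in P_0$ and
$\|x\|\le1$, then $z=u_cx$ belongs to $P_0$ and satisfies $z=u_cz$ and
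$\|z\|\le1+\delta$. Since $\langle f-f\cdot e_c,x\rangle=f(z)$, we
conclude that $\|f-f\cdot e_c\|\le(1+\delta)\rho_c(f)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Properties (I) and (II) are contained in Propositions \ref{prop:alg} and
\ref{prop:wsc}. Proposition \ref{prop:fac} gives $A^*=\asta$, and (III)
follows from Cohen's theorem and commutativity. If $A$ were separable, it
would be of type $(W)$, and hence unital by Corollary
\ref{cor:centre}(ii). So its density is exactly $\aleph_1$.
\end{proof}

\begin{corollary}\label{cor:ex}
Let $A$ be the algebra of Theorem \ref{thm:ex}.

(i) Every multiplier on $A$ satisfies statements (ii) and (iii) of
Theorem \ref{thm:hnr}, but the identity multiplier does not belong to $A$.

(ii) $A^{**}$ has an identity $E$ for both Arens products. It satisfies
$E\in\topone$ and $E\cdot A\subseteq A$, but $E\notin A$.

(iii) $\Lambda_1(A)\neq A$. Thus question 6g) of \cite{LU} has a negative
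answer.
\end{corollary}

\begin{proof}
Part (i) follows from Theorems \ref{thm:ex} and \ref{thm:hnr}. By
\eqref{eq:mixed} and $A^*=A^*A$, there is exactly one mixed identity $E$.
For $n\in A^{**}$ and $f\in A^*$, Proposition \ref{prop:fac} gives
$$\langle E\cdot n,f\rangle=\lim_c\langle n\cdot f,e_c\rangle
=\lim_c\langle n,f\cdot e_c\rangle=\langle n,f\rangle .$$
So $E$ is an identity for the left Arens product, and hence, by
commutativity of $A$, for the right one. In particular, $E\in\topone$,
$E\cdot A=A\cdot E=A$ and $E\cdot E=E$. Thus $E\in\Lambda_1(A)$. Since
$A$ is non-unital, $E\notin A$.
\end{proof}

We close by comparing these results with the earlier ones and recording
what is left open.

\smallskip
$\bullet$ For a WSC Banach algebra, the characterization in Theorem
\ref{thm:hnr} holds if there is a countable BAI, and it can fail if the
BAI has cardinality $\aleph_1$. The same is true of the theorem of
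Lau-\"Ulger that $A^*=A^*A$ forces $A$ to be unital (see Poulin \cite{P}
for more on this factorization property). \"Ulger \cite{U} proved that an
Arens regular WSC Banach algebra with a BAI is unital. Corollary
\ref{cor:ex} shows that Arens regularity cannot be weakened there to the
existence of an identity in $A^{**}$.

$\bullet$ Question 6g) of \cite{LU} has a negative answer in general, and
a positive answer for all co-amenable locally compact quantum groups
(Corollary \ref{cor:lambda}). We have not decided whether $L_1(\G)$ is
always of type $(M)$. Theorem \ref{thm:qg} and Corollary \ref{cor:rep} do
not depend on this.

$\bullet$ The bound for the BAI in Theorem \ref{thm:ex} can be taken
arbitrarily close to $1$. We do not know whether a WSC Banach algebra
with a contractive approximate identity can fail the implication (iii)
$\Longrightarrow$ (i) of Theorem \ref{thm:hnr}. Nor do we know whether it
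can fail when $A$ has a BAI and $A^*$ is a von Neumann algebra.

\end{document}
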